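\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CJT}{CJT}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
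\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title[Equal images modules]{Equal Images Modules for Finite Group Schemes: Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give short proofs of Farnsteiner's theorems on equal images modules for Frobenius kernels of reductive groups and on the position of such modules in Auslander-Reiten components. His finiteness statements are sharpened to uniqueness statements. The accompanying assertion on modules of constant rank is false in general: for $p\ge 3$ it holds precisely for groups of semi-simple rank at most one. \end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\cG$ be a finite group scheme over $k$ with group algebra $k\cG$. A $\cG$-module can be examined by restricting it to copies of $k[T]/(T^p)$ inside $k\cG$. Asking these restrictions to be uniform leads to the categories $\EIP(\cG)\subseteq\CJT(\cG)\subseteq\CR_j(\cG)$ of modules with equal images, constant Jordan type and constant $j$-rank, see \cite{CFS,CFP,FPe2}.

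Farnsteiner's paper \cite{Fa1} has two main theorems about these categories. The first concerns the Frobenius kernels $G_r$ of a connected reductive group $G$, and its proof assumes $p\ge 3$. Part (1) of it says that equal images modules for $G_r$ are sums of one-dimensional modules. Part (2) says that $\CR_j(G_1)=\CJT(G_1)$ for $1\le j\le p-1$, and that each of these modules is \emph{$G$-stable}, that is, isomorphic to all its twists under the adjoint action. We prove part (1) under a weaker hypothesis. Part (2) cannot be proved as stated, since both of its assertions have counterexamples. It is vacuous for tori, and the following result settles it for all other groups.

\begin{thmA} Let $G$ be a connected reductive group, $r\ge 1$.
\begin{enumerate}
\item If $p^r>2$, then all objects of $\EIP(G_r)$ are direct sums of one-dimensional modules.
\item If $p\ge 3$ and $G$ has semi-simple rank $1$, then $\CR_j(G_1)=\CJT(G_1)$ for $1\le j\le p-1$, and this category consists of $G$-stable modules.
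\item If $p\ge 3$ and $G$ has semi-simple rank $\ge 2$, then some object of $\CJT(G_1)$ is not $G$-stable. For $G=\SL(2)\times\SL(2)$ we also have $\CR_2(G_1)\ne\CJT(G_1)$.
\end{enumerate}\end{thmA}

The second theorem of \cite{Fa1} deals with the stable Auslander-Reiten quiver $\Gamma_s(\cG)$. We write $\EIP(\cG)_d$ for the category of equal images modules whose Jordan blocks have size $\le d$. Under the hypotheses below, \cite[Theorem B]{Fa1} asserts that the sets in (1) and (2) are finite and consist of quasi-simple modules. We show that they have at most one element.

\begin{thmB} Suppose that $\cG$ has an abelian unipotent subgroup scheme of complexity $\ge 2$, and let $\Theta$ be a regular component of $\Gamma_s(\cG)$ with tree class $A_\infty$.
\begin{enumerate}
\item The set $\Theta\cap\EIP(\cG)_{p-1}$ is empty or consists of a single quasi-simple module.
\item If $M\in\Theta\cap\EIP(\cG)_{p-2}$, then $M$ is quasi-simple and $\Theta\cap\EIP(\cG)=\{M\}$.
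\end{enumerate}\end{thmB}

We recall the definitions. All modules are finite-dimensional. For a field extension $K$ of $k$, put $\fA_{p,K}:=K[T]/(T^p)$, let $t$ be the class of $T$, and let $[i]$ be the indecomposable $\fA_{p,K}$-module of dimension $i$. A \emph{$\pi$-point} \cite{FPe1} is a flat algebra homomorphism $\alpha_K:\fA_{p,K}\lra K\cG$ that factors through the group algebra of an abelian unipotent subgroup scheme of $\cG_K$. A module $M$ has \emph{constant $j$-rank} if the rank of $\alpha_K(t)^j$ on $M_K:=M\otimes_kK$ is the same for all $\pi$-points, and \emph{constant Jordan type} if this holds for all $j$. It has the \emph{equal images property} if there are subspaces $V_j\subseteq M$ with $\alpha_K(t)^jM_K=V_j\otimes_kK$ for all $j$ and all $\alpha_K$. This property evidently passes to factor modules. We let $\cP(\cG)\subseteq k\cG$ be the set of elements $\alpha_k(t)$ given by $\pi$-points defined over $k$. The symbol $\simeq$ means isomorphism up to projective summands, and $\Omega$ is the Heller operator.

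In \cite{Fa1}, part (1) of Theorem A rests on a study of the subgroup generated by the $\pi$-points and on Premet's classification \cite{Pr} of the indecomposable $\SL(2)_1$-modules. Section 1 keeps the idea of testing on $\fsl(2)$, but needs only a commutator identity. Section 2 proves parts (2) and (3). The original proof of Theorem B combines growth estimates for $\Ext$-groups with the structure theory of \cite{CFS} and the additive functions of \cite{Fa2}. In Sections 3 and 4 these are replaced by an observation about a single cohomology class, together with the fact that modules without Jordan blocks of size $p$ pass this property on to their subquotients. Later work on equal images modules includes \cite{Wo,Fa3,CF}, but we know of no other proofs of the two theorems. No result of \cite{Fa1} is used below.

\section{Frobenius kernels of reductive groups}
We begin with a remark that applies to every finite group scheme $\cG$.

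\begin{Lemma}\label{L:prod} Suppose that some $u\in\cP(\cG)$ is a linear combination of products of two or more elements of $\cP(\cG)$. Then $\cP(\cG)$ annihilates every $M\in\EIP(\cG)$. \end{Lemma}

\begin{proof} The space $V_j=v^jM$ does not depend on $v\in\cP(\cG)$, so $vV_j=V_{j+1}\subseteq V_j$ for all such $v$. A product of two or more elements of $\cP(\cG)$ therefore maps $M$ into $V_2$. Hence $V_1=uM\subseteq V_2=uV_1$. As $u$ is nilpotent, $V_1=(0)$. \end{proof}

Let $G$ be connected and reductive, with maximal torus $T$, root subgroups $U_\gamma$ and Chevalley root vectors $X_\gamma$. We use the following standard facts, see \cite[(II.1.12), (II.3.3)]{Ja2}. The algebra $k(U_\gamma)_r$ is the $p$-truncated polynomial ring in the divided powers $X_\gamma^{(p^i)}$, $0\le i<r$. In particular, these elements belong to $\cP(G_r)$. Together with $kT_r$, which is a product of copies of $k$, they generate $kG_r$.

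\begin{Theorem}\label{T:EIP} If $p^r>2$, then every $M\in\EIP(G_r)$ is a direct sum of one-dimensional modules. \end{Theorem}

\begin{proof} If there are no roots, then $kG_r=kT_r$ and we are done. Otherwise choose a root $\gamma$ and put $e:=X_\gamma$, $f:=X_{-\gamma}$. The commutation rules of $\fsl(2)$ give
\[ e=\tfrac12[[e,f],e]\quad (p\ge 3), \qquad\qquad e=[e,f]e-[e^{(2)},f]\quad (p=2,\ r\ge 2). \]
By Lemma \ref{L:prod}, all the generators $X_\delta^{(p^i)}$ annihilate $M$. Thus $kG_r$ and $kT_r$ have the same image in the endomorphism ring of $M$, and this image is a product of copies of $k$. \end{proof}

\begin{Example} The hypothesis $p^r>2$ cannot be omitted. Since commuting nilpotent $(2\times 2)$-matrices are proportional, the following holds in every characteristic:
\begin{itemize}
\item[($\dagger$)] each $\pi$-point of $\SL(2)_1$ is an isomorphism onto $K[u]$ for some nilpotent matrix $0\ne u\in\fsl(2)_K$.
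\end{itemize}
Let $p=2$, so that $h=[e,f]$ is the identity matrix. Define a module $M$ with basis $v,w,z$ by $e.v=z=f.w$, all other products of $e,f,h$ with basis vectors being zero. If $u=ae+bf+ch\ne 0$ is nilpotent, then $(a,b)\ne(0,0)$, whence $uM_K=Kz$. Thus $M\in\EIP(\SL(2)_1)$. As $eM\ne(0)$, it is not a sum of one-dimensional modules. \end{Example}

\section{Constant rank and $G$-stability}
In this section $p\ge 3$, and $G$ is connected and reductive with Lie algebra $\fg$. We identify $kG_1$ with the restricted enveloping algebra $U_0(\fg)$. A connected group fixes each of the finitely many isomorphism classes of simple modules. Hence the simple $U_0(\fg)$-modules, their projective covers and their Heller shifts are $G$-stable.

\subsection{Semi-simple rank one}
Suppose that $G$ has only two roots $\pm\gamma$. Then $\fg=\fsl(2)\oplus\fz$, where $\fz=\ker d\gamma\subseteq\Lie(T)$ is a central torus. So $U_0(\fg)$ is a product of copies of $U_0(\fsl(2))$, the $\pi$-points are those of ($\dagger$), and the nullcone $\cV_\fg:=\{u\in\fg\ ;\ u^{[p]}=0\}$ has dimension $2$. We require two classical facts.
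\begin{itemize}
\item[(a)] The simple $U_0(\fsl(2))$-modules are the symmetric powers $S^\lambda(k^2)$ with $0\le\lambda\le p-1$. Every indecomposable projective module is simple, or has length $4$ and Loewy length $3$, cf.\ \cite{Po}.
\item[(b)] The complexity of a $U_0(\fg)$-module $M$ is the dimension of the variety formed by $0$ and those $u\in\cV_\fg$ for which $M$ is not free over $k[u]$, see \cite{FPa1,Ja1}.
\end{itemize}
The next lemma adapts a familiar argument for the Klein four group, cf.\ \cite[(4.3)]{Be}. It takes the place of the classification used in \cite[(3.1)]{Fa1}, whose strategy we otherwise follow.

\begin{Lemma}\label{L:sl2} An indecomposable $U_0(\fg)$-module $N$ that is neither projective nor a Heller shift $\Omega^n(L)$, $n\in\ZZ$, of a simple module $L$ has complexity $1$. \end{Lemma}

\begin{proof} Each $\Omega^n(N)$ is indecomposable, non-projective and non-simple. By (a) it has Loewy length $2$, and its radical equals its socle. Let $t_n$ be the length of its top. Its projective cover $P_n$ has length $4t_n$, and its socle, being that of $P_{n-1}$, has length $t_{n-1}$. The exact sequence $(0)\to\Omega^{n+1}(N)\to P_n\to\Omega^n(N)\to(0)$ yields
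\[ 4t_n=(t_{n+1}+t_n)+(t_n+t_{n-1}). \]
Thus $(t_n)_{n\in\ZZ}$ is an arithmetic progression of positive integers, and so it is constant. \end{proof}

\begin{Theorem}\label{T:rk1} Let $G$ have semi-simple rank $1$, and let $1\le j\le p-1$. Every $M\in\CR_j(G_1)$ is $G$-stable and has constant Jordan type. \end{Theorem}

\begin{proof} A non-zero nilpotent matrix acts on $S^\lambda(K^2)$ by a single Jordan block. By ($\dagger$), simple modules have constant Jordan type, and hence so do their Heller shifts. Lemma \ref{L:sl2} now gives $M=M'\oplus M''$, where $M'$ is $G$-stable of constant Jordan type and $M''$ has complexity $\le 1$. In particular, $M''$ has constant $j$-rank.

By (b), $M''$ is free over $k[u]$ for some $u\in\cV_\fg\smallsetminus\{0\}$. Freeness over $k[u]$ is equivalent to $u^j$ having rank $\frac{p-j}{p}\dim_kM''$, so it holds for all such $u$. Applying (b) again, we see that $M''$ is projective. Hence it too is $G$-stable of constant Jordan type. \end{proof}

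\subsection{Higher rank}
That constant $j$-rank need not imply constant Jordan type can be seen on very small modules.

\begin{Example} A nilpotent operator on a space of dimension $\le j$ has vanishing $j$-th power, so every module of dimension $\le j$ has constant $j$-rank $0$. For $G=\SL(2)\times\SL(2)$, the natural module of the first factor thus lies in $\CR_2(G_1)$. It is not in $\CJT(G_1)$, because $(e,0)$ acts with rank $1$ and $(0,e)$ with rank $0$. Similarly, for $G=\SL(3)$ and $p\ge 5$ the natural module lies in $\CR_3(G_1)$, while nilpotent matrices of ranks $1$ and $2$ both occur. \end{Example}

To obtain modules that are not $G$-stable, we use Hochschild's map $\fg^\ast\to\HH^2(\fg,k)$, $\xi\mapsto\bar\xi$, into restricted cohomology. It is $p$-semilinear and has the following properties, see \cite{FPa1,FPa2,Ja1}.
\begin{itemize}
\item[(c)] It commutes with restriction to $p$-subalgebras. For an abelian Lie algebra with zero $p$-map, it takes a basis of the dual space to algebraically independent classes.
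\item[(d)] The even cohomology ring $\HH^\bullet(\fg,k)$ is a finite module over the subalgebra generated by the $\bar\xi$.
\end{itemize}
Modules of constant Jordan type have been built from cohomology classes in \cite{CFP,BP}. We construct one that distinguishes two conjugate planes in $\fg$, in the manner of a vector bundle with a jumping line.

\begin{Theorem}\label{T:rk2} If $G$ has semi-simple rank $\ge 2$, then there exists $M\in\CJT(G_1)$ that is not $G$-stable. \end{Theorem}

\begin{proof} Let $\gamma$ be a positive root of maximal height, $\delta$ another positive root. Since $\gamma+\delta$ is not a root, $\fe:=kX_\gamma\oplus kX_\delta$ is abelian with zero $p$-map. If $g\in G$ represents the longest element of the Weyl group, then $\fe':=g.\fe$ is spanned by two root vectors for negative roots. Take a basis of $\fg$ that consists of the root vectors, starting with $X_\gamma,X_\delta$, and a basis of $\Lie(T)$. Let $\xi_1,\ldots,\xi_d$ be the dual basis. The classes
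\[ \zeta_0:=\bar\xi_1\bar\xi_2,\qquad \zeta_i:=\bar\xi_i^{\,2}\quad(1\le i\le d) \]
in $\HH^4(\fg,k)=\Ext^1_{U_0(\fg)}(\Omega^3(k),k)$ define an extension
\[ (\ast)\qquad (0)\lra k^{d+1}\lra M\lra\Omega^3(k)\lra(0). \]

Let $\alpha_K$ be a $\pi$-point. It induces a map $\alpha_K^\ast$ from $\HH^\bullet(\fg,k)$ to the polynomial ring $\HH^\bullet(\fA_{p,K},K)=K[c]$, $\deg c=2$. The kernel is a point of $\Proj\HH^\bullet(\fg,k)$ by \cite[(3.6)]{FPe1}, so the image is infinite-dimensional. In view of (d), $\alpha_K^\ast(\bar\xi_i)\ne 0$ for some $i$. After a change of basis in $K^{d+1}$, the pull-back of ($\ast$) therefore has class $(c^2,0,\ldots,0)$. Now $\alpha_K^\ast(\Omega^3(k)_K)\simeq[p-1]$, and a non-split extension of $[p-1]$ by $[1]$ has middle term $[p]$. Hence $\alpha_K^\ast(M_K)\simeq d[1]$ for all $\alpha_K$, and $M\in\CJT(G_1)$.

For $\fh\in\{\fe,\fe'\}$, the sequence ($\ast$) induces an exact sequence
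\[ (0)\lra\Hom_\fh(\Omega^3(k),k)\lra\Hom_\fh(M,k)\lra k^{d+1}\stackrel{\partial}{\lra}\HH^4(\fh,k), \]
where $\partial$ sends the standard basis to the restrictions of the $\zeta_i$. By (c), $\partial$ has rank $3$ for $\fh=\fe$. It has rank $2$ for $\fh=\fe'$, because $\zeta_0$ restricts to zero there. For a $G$-stable module $Y$, the spaces $\Hom_\fe(Y,k)$ and $\Hom_{\fe'}(Y,k)$ have equal dimension. This applies to $Y=\Omega^3(k)$, and therefore fails for $Y=M$. \end{proof}

Theorems \ref{T:EIP}, \ref{T:rk1}, \ref{T:rk2} and the preceding example establish Theorem A.

\begin{Remark} The proof of \cite[(3.2)]{Fa1} breaks down at two points. It infers the stability of a module under a root $\SL(2)$ from the stability of its restriction to the corresponding copy of $\fsl(2)$. It also treats a root vector of non-maximal Jordan type in $\fg$ as non-maximal within that copy. \end{Remark}

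\section{Heller shifts of short modules}
From now on $p$ is arbitrary, and $\cU\subseteq\cG$ is an abelian unipotent subgroup scheme of complexity $s\ge 2$. By \cite[(14.4)]{Wa}, applied to the Cartier dual of $\cU$, we have
\[ k\cU\cong k[X_1,\ldots,X_s]/(X_1^{p^{n_1}},\ldots,X_s^{p^{n_s}}),\qquad n_i\ge 1. \]
Let $x$ and $y$ be the classes of $X_1^{p^{n_1-1}}$ and $X_2^{p^{n_2-1}}$, and put $R:=k[x,y]$. Then $k\cG$ is free over $R$ on either side, and $ax+by\in\cP(\cG)$ for $(a,b)\ne(0,0)$.

\begin{Definition} A module over $R$ or $k\cG$ is \emph{short} if it is annihilated by $x^{p-1}$ and $y^{p-1}$. \end{Definition}

Equivalently, its restrictions to $k[x]$ and $k[y]$ have no summand $[p]$. The objects of $\EIP(\cG)_{p-1}$ are short, and so are all submodules and factor modules of short modules.

\begin{Proposition}\label{P:key} Let $M$ and $N$ be non-zero short $R$-modules. If $N\simeq\Omega_R^{2n}(M)$, then $n=0$. \end{Proposition}

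\begin{proof} Suppose not. By symmetry we may assume $n>0$. View $R$ as the group algebra of $E=\langle 1+x\rangle\times\langle 1+y\rangle$, and let $\zeta:\Omega_R^{2n}(k)\to k$ represent the inflation of a generator of $\HH^{2n}(E/\langle 1+y\rangle,k)$. Then $\zeta$ is a stable isomorphism over $k[x]$ and factors through a projective over $k[y]$. Since $N\simeq\Omega_R^{2n}(k)\otimes_kM$, the map $\zeta\otimes\id_M$ provides a homomorphism $\varphi:N\to M$ with the same two properties.

Over $k[x]$, neither $M$ nor $N$ has a projective summand, so the stable isomorphism $\varphi$ is bijective. Over $k[y]$, this bijection factors through a projective, so $M$ is free over $k[y]$. This contradicts $y^{p-1}M=(0)\ne M$. \end{proof}

\begin{Remark} The maps $\zeta\otimes\id_M$ are a standard tool of Carlson's theory of support varieties. For modules of constant Jordan type, the proposition can also be deduced by comparing degrees in the formula $\mathcal{F}_i(\Omega^2M)\cong\mathcal{F}_i(M)(-p)$ for the vector bundles of Benson and Pevtsova \cite[\S3]{BP}. \end{Remark}

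The following lemma is a special case of \cite[(4.2)]{CFS}. We include a proof.

\begin{Lemma}\label{L:gap} If $M\in\EIP(\cG)$ and $M|_{k[x]}$ has no summand $[p-1]$, then $M$ is short. \end{Lemma}

\begin{proof} Put $V_j:=x^jM$. Every $ax+by\ne 0$ induces a surjection $V_{p-2}/V_{p-1}\to V_{p-1}$. The dimensions of these two spaces differ by the multiplicity of $[p-1]$, so they are equal. The determinant of the surjection is thus a form of degree $\dim_kV_{p-1}$ in $(a,b)$ without non-trivial zeros. As $k$ is algebraically closed, $V_{p-1}=(0)$. \end{proof}

\section{Components of tree class $A_\infty$}
We retain the notation of Section 3. The Auslander-Reiten translation of $k\cG$ is $\tau(M)=\Omega_\cG^2(M)\otimes_kk_\lambda$ for a character $\lambda$ of $\cG$, cf.\ \cite[(1.5)]{FMS}. Characters are trivial on $\cU$, and $\Omega^2_{k[x]}(Y)\simeq Y$ for every $k[x]$-module $Y$. Consequently,
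\begin{equation}\label{E:tau} \tau^n(M)|_R\simeq\Omega_R^{2n}(M|_R),\qquad \tau^n(M)|_{k[x]}\simeq M|_{k[x]}\qquad(n\in\ZZ). \end{equation}
We first recall a well-known splitting argument, cf.\ \cite[(4.12.10)]{Be} and \cite[(8.5)]{CFP}.

\begin{Lemma}\label{L:split} If the almost split sequence ending in $S$ does not split over $k[x]$, then $\Omega_\cG^{2m}(S)\cong S$ for some $m>0$. \end{Lemma}

\begin{proof} Put $I:=k\cG\otimes_{k[x]}S$. A lift of the multiplication map $I\to S$ to the middle term would give a $k[x]$-linear splitting. So there is no lift, and as the sequence is almost split, $S$ is a summand of $I$. Induction is exact and preserves projectives, whence $\Omega_\cG^2(I)\simeq I$. Thus all $\Omega_\cG^{2n}(S)$ are indecomposable summands of $I$, and two of them are isomorphic. \end{proof}

Let $\Theta\subseteq\Gamma_s(\cG)$ be a component of tree class $A_\infty$ that is regular, so that its almost split sequences involve no projective modules. We use the usual description of such components, cf.\ \cite{Ri}. The quasi-simple modules form one $\tau$-orbit. Every vertex has the form $(\ell)S$, where $\ell\ge 1$ and $S=(1)S$ is quasi-simple. With $(0)S:=(0)$, the almost split sequences are
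\[ (0)\lra(\ell)\tau(S)\lra(\ell+1)S\oplus(\ell-1)\tau(S)\lra(\ell)S\lra(0). \]
Induction on $\ell$ shows that $\dim_k(\ell+1)S>\dim_k(\ell)S$, so the irreducible maps $(\ell+1)S\to(\ell)S$ are surjective. As in \cite[(5.1.4)]{Fa1}, we shall use the following consequence:
\begin{itemize}
\item[($\ddagger$)] each $N\in\Theta$ that is not quasi-simple has a factor module $(2)S$, which is the middle term of an almost split sequence with quasi-simple end terms $\tau(S)$ and $S$.
\end{itemize}
Our final result contains Theorem B. Its first part does not involve the equal images property.

\begin{Theorem}\label{T:AR} Let $\Theta\subseteq\Gamma_s(\cG)$ be regular of tree class $A_\infty$.
\begin{enumerate}
\item There is at most one short module in $\Theta$, and such a module is quasi-simple.
\item If $M\in\Theta\cap\EIP(\cG)_{p-2}$, then $\Theta\cap\EIP(\cG)=\{M\}$.
\end{enumerate}\end{Theorem}

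\begin{proof} (1) By \eqref{E:tau} and Proposition \ref{P:key}, the modules $S$ and $\tau^n(S)$ cannot both be short unless $n=0$. Hence at most one quasi-simple module is short. If any other module in $\Theta$ were short, ($\ddagger$) would provide short subquotients $S$ and $\tau(S)$, which is impossible.

(2) Being short, $M$ is quasi-simple. Every quasi-simple $S\in\Theta$ is therefore of the form $\tau^n(M)$, and by \eqref{E:tau} the module $S|_{k[x]}$ has no summand $[p-1]$. Moreover, the almost split sequence ending in $S$ splits over $k[x]$. Otherwise Lemma \ref{L:split} and \eqref{E:tau} would give $M|_R\simeq\Omega_R^{2m}(M|_R)$ for some $m>0$, contrary to Proposition \ref{P:key}. It follows that $(2)S|_{k[x]}$ has no summand $[p-1]$ either.

Let $N\in\Theta\cap\EIP(\cG)$. Put $Q:=N$ if $N$ is quasi-simple, and otherwise let $Q$ be the factor module $(2)S$ of ($\ddagger$). Then $Q\in\Theta\cap\EIP(\cG)$, and $Q|_{k[x]}$ has no summand $[p-1]$. By Lemma \ref{L:gap}, $Q$ is short, so (1) yields $Q\cong M$. In particular, $Q$ is quasi-simple, whence $N=Q\cong M$. \end{proof}

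\end{document}
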